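\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\DeclareMathOperator{\reach}{reach}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Der}{D}
\newcommand{\R}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\W}{\mathcal{W}^\phi}
\newcommand{\Ha}{\mathcal{H}^n}
\newcommand{\Le}{\mathcal{L}^{n+1}}
\newcommand{\ind}{\mathbf{1}}

\title{Curvature measures and soap bubbles without mean convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hug and Santilli characterized Wulff shapes among sets $C\subset\R^{n+1}$ of positive reach by the equation $\Theta^\phi_{n-k}(C,\cdot)=\lambda\,\Theta^\phi_n(C,\cdot)$ for the generalized curvature measures. For $k\ge2$ they assumed a mean convexity condition, and they asked whether it can be relaxed. We prove that for $k=2$ and compact $C$ it can be deleted, in every dimension and for every uniformly convex $\mathcal C^2$-norm $\phi$. We also prove that it cannot be deleted in general: for every $k\ge3$ other than $4$, the Euclidean equation is satisfied by a solid torus in $\R^{k+2}$ with positive reach and $\mathcal C^1$-boundary. The first result rests on a positive answer, for $k=2$, to a question of Faraco and Zhong on Hessian inequalities.
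\end{abstract}

\paragraph{\small MSC-classes 2020.}{\small 53C24, 53C65, 49Q20, 52A30, 35J60.}
\paragraph{\small Keywords.}{\small Curvature measures, sets of positive reach, Wulff shapes, double obstacle problem}
\tableofcontents

\section{Introduction}

A smooth closed connected hypersurface embedded in $\R^{n+1}$ with constant $k$-th mean curvature is a sphere. This is due to Alexandrov \cite{A58} for $k=1$ and to Ros and Korevaar \cite{R87,R88} for $k\ge2$; the anisotropic version is in \cite{HLMG}. No sign condition on the other mean curvatures is needed. They are positive at a suitable point of contact with the convex hull, and the continuity of the principal curvatures keeps them positive everywhere.

Federer's curvature measures \cite{Fed} give the problem a meaning for sets of positive reach, where this continuity is lost. Convex bodies were treated by Schneider \cite{Sch}. Hug and Santilli \cite[Theorem 6.15]{HS} considered sets $C$ of positive reach with finite and positive volume such that
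\begin{equation}\label{main}
\Theta^\phi_{n-k}(C,\cdot)=\lambda\,\Theta^\phi_n(C,\cdot),
\end{equation}
where $\phi$ is a uniformly convex $\mathcal C^2$-norm with Wulff shape $\W$. They proved that the interior of $C$ is a finite union of disjoint open Wulff shapes. For $k\ge2$ they require $\lambda\neq0$ and \emph{$(k-1,\phi)$-mean convexity}, a non-negativity condition on the mean curvatures of orders $1,\dots,k-1$, and their introduction leaves open whether the latter can be relaxed. Santilli \cite[Theorem A.1]{San} later removed the restriction $\lambda\ne0$, keeping a sign condition. The sphere theorems for $W^{2,n}$-hypersurfaces also assume one, in the form of uniform ellipticity in \cite{A62} and of degenerate ellipticity in the work of Santilli and Valentini \cite{SV}.

The natural expectation is that, as for smooth sets, \eqref{main} alone suffices. We confirm this for compact sets and $k=2$, the case of constant scalar curvature.

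\begin{theorem}[cf.\ Theorem \ref{thm:two}]\label{A}
Let $n\ge2$, and let $C\subset\R^{n+1}$ be a compact set of positive reach with $\Ha(C)>0$. Assume that $\Theta^\phi_{n-2}(C,\cdot)=\lambda\,\Theta^\phi_n(C,\cdot)$ for some $\lambda\in\R$. Then $\lambda>0$, and every connected component of $C$ with positive $\Ha$ measure is a translate of $\rho\W$ or of $\rho\,\partial\W$, where $\rho^2=n(n-1)/(6\lambda)$.

In particular, the interior of $C$ is a finite union of disjoint open Wulff shapes of radius $\rho$.
\end{theorem}

Both kinds of components occur, and the hollow one is not mean convex. For $n\ge3$ smaller components, such as isolated points, cannot be excluded. Theorem \ref{A} also extends Ros's theorem on constant scalar curvature to $\mathcal C^{1,1}$-hypersurfaces, with no ellipticity assumption (Corollary \ref{cor:C11}).

The continuity argument is replaced by the following fact (Theorem \ref{thm:sign}): if $g\in W^{2,\infty}$ on a ball and the second elementary symmetric function of $\Der^2g$ has a positive lower bound, then $\Delta g$ does not change sign. This settles the case $k=2$ of a question of Faraco and Zhong \cite{FZ}, restated in \cite[Section 1]{DM}. The analogue for the determinant, and hence the case $n=2$, is due to \v Sver\'ak \cite{Sv}; it was extended to all Morse indices by Guerra and Tione \cite{GT}. Those proofs are topological. Ours compares $g$ with the solution of a double obstacle problem for the Laplacian.

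Our second result shows that the expectation is false in general.

\begin{theorem}[cf.\ Theorems \ref{thm:odd} and \ref{thm:even}]\label{B}
Let $\phi$ be the Euclidean norm. Assume that
\[
k\text{ is odd and }k<n<2k-1,\qquad\text{or}\qquad k\text{ is even and }k<n<\tfrac32k-1 .
\]
Then there is a compact domain $C\subset\R^{n+1}$ with positive reach and $\mathcal C^1$-boundary that satisfies \eqref{main} with $\lambda>0$. It is homeomorphic to $\bS^{n-1}\times\mathbf B^2$ if $k$ is odd, and to $\bS^{n-2}\times\mathbf B^3$ if $k$ is even.
\end{theorem}

Here $\mathbf B^d$ is the closed $d$-ball. The choice $n=k+1$ is allowed for every $k\notin\{1,2,4\}$; the first example is a solid torus in $\R^5$ with $k=3$. The boundary of $C$ is smooth outside a submanifold of dimension $n-1$. Along this submanifold one principal curvature tends to $+\infty$, and a group of others changes sign.

For odd $k$ we use the classical first integral for rotational hypersurfaces, see \cite{Pal}. The corresponding singular profiles in $\mathbf H^n\times\R$ belong to the classification of Nelli, Pipoli and Russo \cite{NPR}. Cheng, Lai and Wei \cite{CLW} recently constructed rotational tori with two singular latitudes for a different equation, that of self-similar solutions of odd order curvature flows. What we need is that the Euclidean profile closes up and that the singularity is seen neither by the reach nor by \eqref{main}. For even $k$ we use $O(n-1)\times O(2)$-symmetry and a shooting argument.

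Thus, for compact sets and $k\neq4$, mean convexity can be deleted in all dimensions if and only if $k\le2$. We do not decide the case $k=4$, nor the other pairs $(n,k)$ with $k\ge3$ outside the range of Theorem \ref{B}. Unlike \cite{HS}, Theorem \ref{A} does not cover unbounded sets of finite volume, although its local part (Lemma \ref{lem:dich}) holds for all sets of positive reach.

\section{Preliminaries}

\subsection{Curvature measures}

Throughout, $n\ge2$ and $\phi$ is a uniformly convex $\mathcal C^2$-norm on $\R^{n+1}$, with conjugate norm $\phi^*$ and $\W=\{\phi^*\le1\}$. The scalar product is $\bullet$, and $\mathbf p(a,\eta)=a$. We write $S_k$ for the $k$-th elementary symmetric function, with $S_0=1$ and $S_k=0$ for $k<0$. For a symmetric matrix it is applied to the eigenvalues. References to \cite{HS} use the numbering of the arXiv version.

Let $C$ have positive reach, and let $\delta^\phi_C$ be the $\phi^*$-distance from $C$. The $\phi$-unit normal bundle is
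\[
N=N^\phi(C)=\{(a,\eta)\in C\times\partial\W:\ \delta^\phi_C(a+r\eta)=r\text{ for some }r>0\}.
\]
On $N$, ``almost everywhere'' refers to $\Ha$. Fix $b>1/\reach^\phi(C)$. The $\phi$-principal curvatures exist a.e.\ on $N$ and satisfy $-b\le\kappa_1\le\dots\le\kappa_n\le+\infty$ \cite[Remark 3.8]{HS}. At a point where exactly $d$ of them are finite, the $k$-th mean curvature is
\[
H_k=S_{k-n+d}(\kappa_1,\dots,\kappa_d).
\]
In particular, $H_0$ is $1$ if $d=n$ and $0$ otherwise. There is a Radon measure $\mu$ on $N$, with positive density with respect to $\Ha$, such that $\Theta^\phi_{n-k}(C,\cdot)=\frac1{k+1}H_k\,\mu$. Hence \eqref{main} means that
\[
H_k=\Lambda H_0\quad\text{a.e.\ on }N,\qquad\text{where }\Lambda=(k+1)\lambda .
\]
We use the following results of \cite{HS}.
\begin{itemize}
\item[(F1)] For $0<r<1/b$, the set $M_r=\{\delta^\phi_C=r\}$ is a closed $\mathcal C^{1,1}$-hypersurface, and $(a,\eta)\mapsto a+r\eta$ is a locally bi-Lipschitz homeomorphism $N\to M_r$. If $u$ is the exterior unit normal of $M_r$, the eigenvalues of the tangential derivative of $\nabla\phi\circ u$ are a.e.\ $\chi_i=\kappa_i/(1+r\kappa_i)$, read as $1/r$ if $\kappa_i=\infty$ (Remark 5.4, Definition 3.6).
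\item[(F2)] The projection under $\mathbf p$ of $\{\kappa_n=\infty\}$ has $\Ha$ measure zero (Lemma 3.25(c)).
\item[(F3)] For bounded Borel sets $B\subseteq N$ and $0<t<1/b$, the set $\{a+s\eta:(a,\eta)\in B,\ 0<s\le t\}$ has volume $\sum_{j=0}^n\frac{t^{j+1}}{j+1}\int_BH_j\,d\mu$ (Corollary 6.1).
\item[(F4)] If $C$ is compact and $H_2=\Lambda H_0$ a.e., then $(n-1)\int_NH_1\,d\mu=2(n+1)\Lambda\,\Le(C)$. This combines the two Minkowski formulae of Theorem 6.8.
\item[(F5)] If $C$ is compact with positive volume, $H_2=\Lambda H_0$ with $\Lambda>0$, and $H_1\ge0$ a.e., then $\Int(C)$ is the union of the interiors of finitely many pairwise disjoint translates of $\rho\W$, where $\binom n2\rho^{-2}=\Lambda$ (Theorem 6.15).
\end{itemize}

\subsection{Parallel hypersurfaces}

Since $M_r$ has bounded curvature, the anisotropy can be frozen locally.

\begin{Lemma}\label{lem:chart}
Let $0<r<1/b$ and $\epsilon>0$. Every point of $M_r$ has a neighbourhood with a bi-Lipschitz parametrization by a ball $B\subset\R^n$ and a function $g\in W^{2,\infty}(B)$ such that, a.e., the ordered eigenvalues of $\Der^2g$ differ from $\chi_1,\dots,\chi_n$ by at most $\epsilon$.
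\end{Lemma}

\begin{proof}
Write $\{\delta^\phi_C\le r\}$ locally as the epigraph of a $\mathcal C^{1,1}$-function $g$. Then $\nabla\phi\circ u=\nabla\phi(\nabla g,-1)$, so the $\chi_i$ are the eigenvalues of $G\Der^2g$, where $G$ is the Hessian of $p\mapsto\phi(p,-1)$ at $\nabla g$. The matrix $G$ is continuous and positive definite. After a linear change of variables in $\R^n$, it is the identity at the given point. As $\Der^2g$ is bounded, the symmetric matrices $G^{1/2}\Der^2g\,G^{1/2}$ and $\Der^2g$ are $\epsilon$-close on a small ball.
\end{proof}

\begin{Lemma}\label{lem:comp}
Let $C$ be compact and connected, and let $0<r<1/b$. For a component $U$ of $\R^{n+1}\setminus C$ put $N_U=\{(a,\eta)\in N:a+r\eta\in U\}$.
\begin{enumerate}
\item[{\rm(a)}] The sets $N_U$ are the connected components of $N$, and $\partial U=\mathbf p(N_U)$.
\item[{\rm(b)}] On a subset of $N_U$ of positive measure, all $\kappa_i$ are positive if $U$ is unbounded, and all $\kappa_i$ are negative if $U$ is bounded.
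\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The domain $\{\delta^\phi_C\le r\}$ is connected. By the Jordan--Brouwer theorem, each component of its complement is bounded by exactly one component of $M_r$. Since $\{0<\delta^\phi_C\le r\}$ is a collar homeomorphic to $N\times(0,r]$, the first assertion follows. The second follows from the compactness of $N_U$.

(b) Orient $M=M_r\cap U$ by the normal pointing out of the bounded region it encloses. This normal is $u$ if $U$ is unbounded and $-u$ otherwise. It is Lipschitz, and it maps the contact set of $M$ with the boundary of its convex hull onto $\bS^n$. By the area formula, its derivative is invertible, hence positive definite, on a part of the contact set of positive measure. Finally, the $\chi_i$ have the same signs as the Euclidean principal curvatures of $M_r$, and $\kappa_i$ has the sign of $\chi_i$.
\end{proof}

\section{Two rigidity results for Hessians}

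The set of symmetric matrices with $S_2>0$ has two components, distinguished by the sign of the trace. We show that a bounded Hessian cannot jump between them if it stays away from $\{S_2=0\}$.

\begin{Theorem}\label{thm:sign}
Let $B\subset\R^n$ be a ball and $g\in W^{2,\infty}(B)$. If $S_2(\Der^2g)\ge c_0>0$ a.e., then either $\Delta g>0$ a.e.\ or $\Delta g<0$ a.e.
\end{Theorem}

\begin{proof}
Put $f=\Delta g$. Since $2S_2(A)=(\trace A)^2-|A|^2$, we have $f\ne0$ a.e. For $t>0$ consider the convex functional
\[
\varphi\mapsto\int_B\tfrac12|\nabla\varphi|^2+f^+\varphi^++f^-(t-\varphi)^+\qquad\text{on }W^{1,2}(B).
\]
Truncation to $[0,t]$ does not increase it, so it has a minimizer $\varphi=\varphi_t$ with $0\le\varphi\le t$. Below, $c$ denotes constants independent of $t$. Comparison with the zero function gives
\begin{equation}\label{energy}
\int_B|\nabla\varphi|^2\le ct .
\end{equation}
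One-sided derivatives in the directions $\pm\zeta$, for test functions $\zeta\ge0$, give
\[
f^+\ind_{\{\varphi>0\}}-f^-\le\Delta\varphi\le f^+-f^-\ind_{\{\varphi<t\}} .
\]
Hence $\varphi\in W^{2,2}_{\rm loc}(B)$, and $\Delta\varphi=f$ a.e.\ on $\Omega=\{0<\varphi<t\}$. Outside $\Omega$ both $\nabla\varphi$ and $\Der^2\varphi$ vanish a.e. The same inequalities then show that $f>0$ a.e.\ on $\{\varphi=0\}$ and $f<0$ a.e.\ on $\{\varphi=t\}$. Thus
\begin{equation}\label{indicator}
\varphi/t=\ind_{\{f<0\}}\qquad\text{a.e.\ outside }\Omega .
\end{equation}

Let $v=g-\varphi$ and $T=\Delta(g+v)I-\Der^2(g+v)$. The rows of $T\in L^2_{\rm loc}$ are divergence free. Since $\Delta v=0$ a.e.\ on $\Omega$, polarization of $S_2$ yields
\[
\tfrac12\trace(T\Der^2\varphi)=S_2(\Der^2g)-S_2(\Der^2v)\ge\big(c_0+\tfrac12|\Der^2v|^2\big)\ind_\Omega .
\]
Fix $\zeta\in\mathcal C^\infty_c(B)$, multiply by $\zeta^2$ and integrate by parts:
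\[
\int_\Omega\zeta^2\big(c_0+\tfrac12|\Der^2v|^2\big)\le-\int_B\zeta\,T\nabla\varphi\bullet\nabla\zeta\le c\int_\Omega|\zeta|\,(1+|\Der^2v|)\,|\nabla\varphi| .
\]
By Young's inequality and \eqref{energy},
\begin{equation}\label{layer}
\int_\Omega\zeta^2\le ct .
\end{equation}
Testing the equation $\Delta\varphi=f\ind_\Omega$ with $\zeta^2\varphi$, we now improve \eqref{energy} to
\[
\int_B\zeta^2|\nabla\varphi|^2\le2t\|f\|_\infty\int_\Omega\zeta^2+4t^2\int_B|\nabla\zeta|^2\le ct^2 .
\]
So $\varphi_t/t$ is bounded in $W^{1,2}_{\rm loc}(B)$. By \eqref{indicator} and \eqref{layer} it converges to $\ind_{\{f<0\}}$ in $L^2_{\rm loc}(B)$ as $t\to0$. This indicator function therefore lies in $W^{1,2}_{\rm loc}(B)$, and so it is a.e.\ constant.
\end{proof}

For $k=2$, equation \eqref{main} says nothing at points with three or more infinite curvatures. The next lemma will separate these points from the others.

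\begin{Lemma}\label{lem:gap}
For $n\ge3$ there is $\delta\in(0,\frac12)$ with the following property. Let $B\subset\R^n$ be a ball and $w\in W^{2,\infty}(B)$. Suppose that a.e.\ the eigenvalues $\ell_1\le\dots\le\ell_n$ of $\Der^2w$ lie in $[-\delta,1+\delta]$ and satisfy
\[
\ell_{n-1}\le\delta\qquad\text{or}\qquad\ell_{n-2}\ge1-\delta .
\]
Then one and the same alternative holds a.e.
\end{Lemma}

\begin{proof}
Otherwise there are counterexamples $w_j$ with $\delta_j\to0$. The alternatives give $\Delta w_j\le1+n\delta_j$ and $\Delta w_j\ge3-n\delta_j$, respectively. Moving a small ball between two Lebesgue points of different type, we find arbitrarily small balls, centred on a fixed segment, on which $\Delta w_j$ has mean $2$. After rescaling and subtracting affine functions, we may assume that $w_j$ is defined on $B(0,j)$, that $\Delta w_j$ has mean $2$ on $B(0,1)$, and that $w_j\to w$ in $\mathcal C^1_{\rm loc}(\R^n)$.

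Then $0\le\Der^2w\le I$, and the mean $A$ of $\Der^2w$ on $B(0,1)$ has trace $2$. So the two largest eigenvalues of $A$ are positive and the others are less than $1$. Let $P$ be the orthogonal projection onto the span of two corresponding eigenvectors, and let $Q=I-P$. Then $PA+Q(I-A)$ is invertible. Define
\[
\Psi(x)=P\nabla w(x)+Q(x-\nabla w(x)),
\]
and define $\Psi_j$ from $w_j$ in the same way.

In an orthonormal eigenbasis $e_1,\dots,e_n$ of $\Der^2w_j$, the columns of $\Der\Psi_j$ are $\ell_iPe_i+(1-\ell_i)Qe_i$. Since $P$ has rank $2$ and $Q$ has rank $n-2$, the Jacobian $\det\Der\Psi_j$ is a combination, with coefficients in $[-1,1]$, of the products
\[
\ell_i\ell_{i'}\prod_{h\ne i,i'}(1-\ell_h),\qquad i<i'.
\]
Under either alternative each product is $O(\delta_j)$. By the weak continuity of Jacobians, $\det\Der\Psi=0$ a.e., and so $\Psi(\R^n)$ is a null set.

On the other hand, $\Psi$ is monotone, because
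\[
\Der\Psi\,\xi\bullet\xi=\Der^2w\,P\xi\bullet P\xi+(I-\Der^2w)\,Q\xi\bullet Q\xi\ge0 .
\]
By a theorem of Minty, the range of a continuous monotone map $\R^n\to\R^n$ contains the interior of its convex hull \cite[12.7 and 12.41]{RW}. Hence $\Psi(\R^n)$ lies in a hyperplane. This is impossible, since the mean of $\Der\Psi$ on $B(0,1)$ is the invertible matrix $PA+Q(I-A)$.
\end{proof}

\section{The soap bubble theorem for the second mean curvature}

\subsection{The sign of the mean curvature}

Let $Z\subseteq N$ be the set where at least three principal curvatures are infinite, so that $Z=\varnothing$ if $n=2$.

\begin{Lemma}\label{lem:dich}
Let $C$ be a set of positive reach with $H_2=\Lambda H_0$ a.e., and let $N'$ be a connected component of $N$.
\begin{enumerate}
\item[{\rm(a)}] One of the sets $N'\cap Z$ and $N'\setminus Z$ has measure zero.
\item[{\rm(b)}] If $N'\cap Z$ has measure zero and $\Lambda>0$, then $H_1>0$ a.e.\ on $N'$ or $H_1<0$ a.e.\ on $N'$.
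\end{enumerate}
\end{Lemma}

\begin{proof}
Write $\kappa'=(\kappa_1,\dots,\kappa_{n-1})$, and define $\chi'$ likewise. Where exactly two curvatures are infinite we have $H_2=1$ and $H_0=0$, so this happens only on a null set. Hence a.e.\ outside $Z$ the vector $\kappa'$ is finite, and
\begin{equation}\label{cases}
\kappa_nS_1(\kappa')+S_2(\kappa')=\Lambda\quad\text{if }\kappa_n<\infty,\qquad S_1(\kappa')=0\quad\text{if }\kappa_n=\infty .
\end{equation}
In both cases $\kappa_{n-1}\le L:=n^2b+|\Lambda|^{1/2}$. This is clear in the second case. In the first case, if $\kappa_{n-1}>n^2b$, then all products $\kappa_i\kappa_j$ are at least $-b\kappa_n$, and so $\Lambda\ge\kappa_n(\kappa_{n-1}-n^2b)\ge(\kappa_{n-1}-n^2b)^2$.

(a) Let $n\ge3$, take $\delta$ from Lemma \ref{lem:gap}, and choose $r$ so small that $rL\le\delta/2$ and $rb/(1-rb)\le\delta/2$. Then $-\delta/2\le r\chi_i\le1$ a.e. On $Z$ we have $r\chi_{n-2}=1$, and a.e.\ outside $Z$ we have $r\chi_{n-1}\le\delta/2$. Apply Lemma \ref{lem:gap} to $w=rg$, where $g$ comes from Lemma \ref{lem:chart} with $\epsilon=\delta/(2r)$. It follows that $\ind_Z$ is a.e.\ constant near each point of $N$, and hence on $N'$.

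(b) Fix $\tau>0$ with $n^2b\tau\le\Lambda/4$ and $n\tau\le\Lambda^{1/2}$. Adding $\tau$ to a vector means adding it to each entry. We claim that, if $r$ is small enough, then a.e.\ on $N'$
\begin{equation}\label{shift}
S_2(\chi+\tau)\ge\Lambda/2,\qquad\text{and}\qquad S_1(\chi+\tau)\text{ has the sign of }H_1 .
\end{equation}
In the following, $c$ depends only on $n,b,\Lambda,\tau$, and $K$ is a large number chosen before $r$.

Suppose first that $\kappa_n>K$. By \eqref{cases}, $|S_1(\kappa')|\le c/K$. As $r\to0$, $\chi'\to\kappa'$ uniformly. So for $K$ large and $r$ small we have $H_1>0$, $\chi_n\ge K/2$ and $S_1(\chi'+\tau)\ge\tau/2$. Then $S_1(\chi+\tau)>0$ and
\[
S_2(\chi+\tau)=(\chi_n+\tau)S_1(\chi'+\tau)+S_2(\chi'+\tau)\ge K\tau/4-c\ge\Lambda .
\]
Suppose now that $\kappa_n\le K$. Then $-nb\le S_1(\kappa)=H_1$ and $|H_1|\ge(2\Lambda)^{1/2}$. Hence
\[
S_2(\kappa+\tau)\ge\Lambda+(n-1)\tau S_1(\kappa)\ge3\Lambda/4,
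\]
and $S_1(\kappa+\tau)=H_1+n\tau$ has the sign of $H_1$ and is bounded away from zero. On this set $\chi\to\kappa$ uniformly as $r\to0$, so \eqref{shift} follows.

Fix such an $r$. The $\chi_i$ are bounded, and \eqref{shift} implies $|S_1(\chi+\tau)|\ge\Lambda^{1/2}$. Take $g$ from Lemma \ref{lem:chart} with $\epsilon$ small, and put $\tilde g=g+\frac\tau2|x|^2$. Then $S_2(\Der^2\tilde g)\ge\Lambda/4$, and $\Delta\tilde g$ has the sign of $H_1$. By Theorem \ref{thm:sign} this sign is locally a.e.\ constant, and hence a.e.\ constant on $N'$.
\end{proof}

\subsection{Solid and hollow Wulff shapes}

A compact set of positive reach has finitely many components. Each has positive reach and inherits \eqref{main}. Theorem \ref{A} therefore reduces to the following statement.

\begin{Theorem}\label{thm:two}
Let $C$ be a compact connected set of positive reach with $\Ha(C)>0$ and $H_2=\Lambda H_0$ a.e. Then $\Lambda>0$, and $C$ is a translate of $\rho\W$ or of $\rho\,\partial\W$, where $\binom n2\rho^{-2}=\Lambda$.
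\end{Theorem}

\begin{proof}
Let $U_0$ be the unbounded component of $\R^{n+1}\setminus C$, and let $N_0=N_{U_0}$.

We first note that $\Ha(\partial U_0)>0$. If $U_0$ is dense, then $\partial U_0=C$. Otherwise some ball is disjoint from $U_0$, and every line through this ball meets $\partial U_0$. By (F2) and Lemma \ref{lem:comp}(a), $N_0$ is not a.e.\ contained in $Z$. So $N_0\cap Z$ is null by Lemma \ref{lem:dich}(a).

By Lemma \ref{lem:comp}(b), all $\kappa_i$ are positive on a subset of $N_0\setminus Z$ of positive measure. There $H_2>0$, which forces $H_0=1$, $\Lambda>0$ and $H_1>0$. Lemma \ref{lem:dich}(b) now gives $H_1>0$ a.e.\ on $N_0$.

The compact set $\widehat C=\R^{n+1}\setminus U_0$ has the same distance function and nearest points as $C$ on $U_0$. So it has positive reach, its normal bundle is $N_0$, and its curvatures are those of $C$. It has positive volume by (F4), and hence (F5) applies to it. Let $W$ be one of the resulting translates of $\rho\W$. Each $a\in\partial W$ lies in $\partial\widehat C$, and any $\phi$-normal of $\widehat C$ at $a$ is the unique $\phi$-normal of $W$ there. Thus the closed $n$-manifold $N^\phi(W)$ is contained in the connected $n$-manifold $N_0$. By invariance of domain they are equal, and so $\widehat C=W$.

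Let $V=W\setminus C$, which is the union of the bounded components of $\R^{n+1}\setminus C$. If $V$ is empty, we are done. Otherwise put $N_1=N\setminus N_0$. By Lemmas \ref{lem:comp}(b) and \ref{lem:dich}, $H_1<0$ a.e.\ on $N_1$. In particular, the curvatures are finite a.e.\ there, and
\[
H_1^2=2\Lambda+|\kappa|^2\ge2\Lambda+H_1^2/n,\qquad\text{whence}\qquad H_1\le-n/\rho .
\]
Subtracting (F4) for $W$ from (F4) for $C$ gives $(n-1)\int_{N_1}H_1\,d\mu=-2(n+1)\Lambda\,\Le(V)$. Therefore
\begin{equation}\label{upper}
\rho\,\mu(N_1)\le(n+1)\Le(V).
\end{equation}
The sets $V_t=\{x\in V:\delta^\phi_C(x)>t\}$ satisfy $V_t+t\W\subseteq V$, and (F3) gives $\Le(V_t)=\Le(V)-t\mu(N_1)+O(t^2)$. Applying the Brunn--Minkowski inequality and letting $t\to0$, we get
\[
\mu(N_1)\ge(n+1)\,\Le(V)^{\frac n{n+1}}\Le(\W)^{\frac1{n+1}} .
\]
Together with \eqref{upper} this yields $\Le(V)\ge\Le(W)$. Hence $V$ is dense in $W$.

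Let $(a,\eta)\in N_0$. Then $a\in\partial V$, so $(a,\eta')\in N_1$ for some $\eta'$. For small $r$, the open Wulff shape of radius $r$ centred at $a+r\eta'$ lies in $V\subseteq W$ and has $a$ on its boundary. Hence $\eta'=-\eta$. So $N_1$ contains the closed $n$-manifold $\{(a,-\eta):(a,\eta)\in N_0\}$, which must be a component $N_U$ with $U$ bounded. Then $\partial U=\partial W$, so $U=\Int(W)$ and $C=\partial W$.
\end{proof}

\begin{Corollary}\label{cor:C11}
A bounded connected open set in $\R^{n+1}$ whose boundary is of class $\mathcal C^{1,1}$ and has a.e.\ constant second $\phi$-mean curvature is the interior of a rescaled and translated Wulff shape.
\end{Corollary}

\begin{proof}
The closure has positive reach, and $\mathbf p$ maps its normal bundle onto the boundary in a bi-Lipschitz way. So $H_0=1$ and $H_2$ is constant a.e., and Theorem \ref{thm:two} applies.
\end{proof}

\begin{Remark}
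Theorem \ref{A} fails if \eqref{main} is assumed only after projection by $\mathbf p$, as in \cite[Theorem 6.16]{HS}. In Euclidean space, remove from the closed unit ball an open unit ball centred on its boundary. The two spheres meet transversally, so the resulting set has positive reach. For even $k\le n$ we have $H_k=\binom nk$ on both smooth faces. Over a point of the edge, $H_0=0$, and $H_k\,\mu$ is a multiple of $\cos^{k-1}\theta\,d\theta$ on the normal arc $\pi/6\le\theta\le5\pi/6$. This has integral zero.
\end{Remark}

\section{Solid tori with proportional curvature measures}

In this section $\phi$ is the Euclidean norm and is omitted from the notation.

\subsection{Sets of revolution}

Let $q\in\{0,1\}$ and $p=n-1-q$. Let $\varrho$ be continuous on $[0,\pi]$ and positive except at $\pi/2$. Consider a curve $(x(\theta),y(\theta))$ with
\begin{equation}\label{curve}
x'=-\varrho\sin\theta,\qquad y'=\varrho\cos\theta,
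\end{equation}
and assume that $x>0$ and $y(0)=y(\pi)=0$. Together with its mirror image in the $x$-axis, it bounds a strictly convex set $D$ with $\mathcal C^1$-boundary and exterior normal $(\cos\theta,\sin\theta)$. We define
\[
C=\{(v,w)\in\R^{p+1}\times\R^{q+1}:(|v|,|w|)\in D\}.
\]
This is a compact domain with $\mathcal C^1$-boundary, homeomorphic to $\bS^p\times\mathbf B^{q+2}$. For $\theta\notin\{0,\pi/2,\pi\}$ the boundary is of class $\mathcal C^2$, with principal curvatures
\[
\alpha=\frac{\cos\theta}x\quad(p\text{ times}),\qquad\beta=\frac{\sin\theta}y\quad(q\text{ times}),\qquad\kappa=\frac1\varrho .
\]

\begin{Lemma}\label{lem:rev}
The set $C$ has positive reach. If $S_k$ of these curvatures equals a constant $\Lambda$ for all $\theta\notin\{0,\pi/2,\pi\}$, then $\Theta_{n-k}(C,\cdot)=\frac\Lambda{k+1}\Theta_n(C,\cdot)$.
\end{Lemma}

\begin{proof}
If $v\ne0$, every point of $C$ nearest to $(v,w)$ lies in the half-space $\{sv:s>0\}\times\R^{q+1}$. This half-space meets $C$ in a convex set, so the nearest point is unique. Hence $\reach(C)\ge\min x>0$.

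The normal bundle is the image of $\bS^p\times\bS^q\times[0,\pi]$ under the Lipschitz map
\[
(e,f,\theta)\mapsto\big((xe,yf),(e\cos\theta,f\sin\theta)\big).
\]
Since $p+q=n-1$, each single value of $\theta$ contributes an $\Ha$ null set. So $H_0=1$ and $H_k=\Lambda$ a.e.
\end{proof}

\subsection{Odd order}

\begin{Theorem}\label{thm:odd}
Let $k$ be odd and $k<n<2k-1$. Then Lemma \ref{lem:rev} applies to some curve with $q=0$ and $\Lambda=\binom nk$.
\end{Theorem}

\begin{proof}
The function $g(s)=s^k-s^{k-n}$ is an increasing diffeomorphism $(0,\infty)\to\R$. Let $h$ be its inverse. For $c>0$ put
\[
x=c\,h(c^{-k}\cos^k\theta),\qquad\varrho=kc^{1-k}\cos^{k-1}\theta\;h'(c^{-k}\cos^k\theta),\qquad y=\int_0^\theta\varrho(s)\cos s\,ds .
\]
Then \eqref{curve} holds and $x>0$. Since $k$ is odd, $\varrho>0$ except at $\pi/2$. By construction $x^{n-k}\cos^k\theta=x^n-c^n$. Differentiating with respect to $x$ and using $d(\cos\theta)/dx=\kappa$, we get $(n-k)\alpha^k+k\alpha^{k-1}\kappa=n$. This is equivalent to
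\[
\binom{n-1}k\alpha^k+\binom{n-1}{k-1}\alpha^{k-1}\kappa=\binom nk .
\]

It remains to choose $c$ so that $y(\pi)=0$. We have
\[
y(\pi)=\int_0^{\pi/2}F(c^{-k}\cos^k\theta)\cos\theta\,d\theta,\qquad F(t)=kt^{1-1/k}\big(h'(t)-h'(-t)\big).
\]
As $t\to\infty$, $h'(t)\sim\frac1kt^{1/k-1}$ and $h'(-t)=O(t^{-1-1/(n-k)})$. So $F$ is bounded and tends to $1$, and $y(\pi)\to1$ as $c\to0$. On the other hand,
\[
g''(1)=k(k-1)-(n-k)(n-k+1)=n(2k-n-1)>0 .
\]
Hence $h''(0)<0$, and $F(t)<0$ for small $t>0$. So $y(\pi)<0$ for large $c$. The intermediate value theorem completes the proof.
\end{proof}

\subsection{Even order}

Now let $k$ be even with $4\le k<n$, and let $q=1$. Put
\[
m=k-2,\qquad\gamma=\frac{n-k}{k-1},\qquad\gamma_1=\frac{n-k-1}k,\qquad\omega=1+2\gamma+\gamma\gamma_1,
\]
so that $0\le\gamma_1<\gamma$. After division by $\binom{n-2}m$, the equation $S_k=\binom nk$ reads
\begin{equation}\label{eqk}
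\alpha^m\big(\beta\kappa+\gamma\alpha(\beta+\kappa)+\gamma\gamma_1\alpha^2\big)=\omega .
\end{equation}
We use it in the two forms
\begin{gather}
\varrho=\frac{\alpha^m(\beta+\gamma\alpha)}{\omega-\gamma\alpha^{m+1}(\beta+\gamma_1\alpha)},\label{rho}\\
(\beta+\gamma\alpha)(\kappa+\gamma\alpha)=(\beta_*(\alpha)+\gamma\alpha)^2,\qquad\beta_*(\alpha):=\sqrt{\gamma(\gamma-\gamma_1)\alpha^2+\omega\alpha^{-m}}-\gamma\alpha .\label{prod}
\end{gather}
The function $\beta_*$ is positive for $\alpha<0$ and strictly decreasing for $\alpha>0$, and $\beta_*(1)=1$.

We solve \eqref{curve} and \eqref{rho} on $[0,\pi/2]$ with $x(0)=R$ and $y(0)=0$, for $R\ge1$ and for $R<0$. The solutions with $R<0$ are mirror images of candidates for the inner half of the profile.

The system is singular at $\theta=0$. To start the solution, write $x=R+\theta\xi$ and $y=z\sin\theta$, so that $\beta=1/z$. With $\log\theta$ as time, we obtain the smooth autonomous system
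\begin{equation}\label{auto}
\dot\theta=\theta,\qquad\dot z=(\varrho-z)\,\theta\cot\theta,\qquad\dot\xi=-\xi-\varrho\sin\theta .
\end{equation}
It has the equilibrium $(0,1/\beta_*(1/R),0)$. There $\partial\varrho/\partial z=-1$ by \eqref{prod}, so the eigenvalues are $1,-2,-1$. The unstable manifold is a graph over $\theta$ and depends smoothly on $R$. It defines our solution near $\theta=0$. By symmetry $x$ is even and $y$ is odd in $\theta$, so the hypersurface is smooth at $\theta=0$. For $R=1$ the solution is the unit circle.

\begin{Lemma}\label{lem:arcs}
For $R>1$ and for $R<0$ the solution exists on $[0,\pi/2]$, with $x\ne0$ throughout and $\varrho>0$ on $[0,\pi/2)$. Its endpoint $(X(R),Y(R))$ depends continuously on $R$, and the following hold.
\begin{enumerate}
\item[{\rm(a)}] For $R>1$ we have $R-1\le X\le R$. As $R\to1+$, $(X,Y)\to(0,1)$.
\item[{\rm(b)}] For $R<0$ we have $|R|\le-X\le|R|+c_1$, with $c_1$ independent of $R$. As $R\to0-$, $Y\to0$.
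\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Initially $\varrho=1/\beta_*(1/R)<1$. As long as $0<\varrho<1$, we have $x\ge R-1+\cos\theta$, and so $0<\alpha<1$ for $\theta<\pi/2$. Moreover,
\[
\alpha'=-\frac{\sin\theta}x(1-\alpha\varrho),\qquad\beta'=\frac{\cos\theta}y(1-\beta\varrho).
\]
Hence $\alpha$ decreases and $\beta_*(\alpha)$ increases. Wherever $\beta>\beta_*(\alpha)$, \eqref{prod} gives $\kappa<\beta$, and so $\beta'<0$. Since $\beta=\beta_*(\alpha)$ at $\theta=0$, it follows that $\beta\le\beta_*(\alpha)$ throughout. By \eqref{prod} again,
\[
\kappa\ge\beta_*(\alpha)\ge\beta_*(1/R)>1 .
\]
This bound keeps the denominator in \eqref{rho} away from zero while $\theta<\pi/2$, and the denominator tends to $\omega$ as $\theta\to\pi/2$. So the solution reaches $\pi/2$, with $\varrho\le1$. As $R\to1$ it converges to the unit circle on compact subsets of $[0,\pi/2)$. Since $\varrho\le1$, the endpoint tends to $(0,1)$.

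(b) Now $\alpha\le0$, and $\beta+\gamma\alpha$ is initially positive. At a first zero of this function we would have $\varrho=0$, and its derivative would be $\cos\theta/y-\gamma\sin\theta/x>0$, which is impossible. So $\beta+\gamma_1\alpha\ge\beta+\gamma\alpha>0$, and the denominator in \eqref{rho} is at least $\omega$. For $\theta<\pi/2$ we obtain
\begin{equation}\label{bounds}
0<\varrho\le\frac{\alpha^m\beta}\omega,\qquad\varrho\le\frac1{\gamma|\alpha|}.
\end{equation}
As $|x|$ and $y$ increase, the first bound shows that the solution reaches $\pi/2$.

Let $\ell=|x|-|R|$. Then $y'=\ell'\cot\theta$, and so $y\ge\ell\cot\theta$. The first bound in \eqref{bounds} gives $\omega\ell^{m+1}\ell'\le\cos^{m-1}\theta\sin^3\theta\le1$. Hence $\ell\le c_1$. The second bound gives $|x|\le|R|(\cos\theta)^{-1/\gamma}$ and $y'\le|x|/\gamma$. Thus, for each $\theta_1<\pi/2$, $y(\theta_1)\to0$ as $R\to0-$. Since $Y\le y(\theta_1)+c_1\cot\theta_1$, we conclude that $Y\to0$.

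In both cases the system is smooth along the solution for $0<\theta\le\pi/2$, which gives the continuity of the endpoint.
\end{proof}

For large $|R|$ the two families agree to leading order. The next term tells them apart.

\begin{Lemma}\label{lem:thin}
Let $\epsilon=|R|^{-m/2}/R$. There is a constant $J>0$ such that, as $|R|\to\infty$,
\[
\frac\omega2X^mY^2=\frac1{m+2}+\Big(n-k-\frac m2\Big)J\epsilon+o(\epsilon).
\]
\end{Lemma}

\begin{proof}
Put $\tilde x=|R|^{m/2}(x-R)$, $\tilde y=|R|^{m/2}y$, $\tilde\varrho=|R|^{m/2}\varrho$ and $s=x/R=1+\epsilon\tilde x$. With $\tilde\alpha=\epsilon\cos\theta/s$, $\tilde\beta=\sin\theta/\tilde y$ and $\tilde\kappa=1/\tilde\varrho$, equation \eqref{eqk} becomes
\begin{equation}\label{scaled}
\cos^m\theta\,\big(\tilde\beta\tilde\kappa+\gamma\tilde\alpha(\tilde\beta+\tilde\kappa)+\gamma\gamma_1\tilde\alpha^2\big)=\omega s^m .
\end{equation}
The resulting system, including its form \eqref{auto} near $\theta=0$, is smooth in $\epsilon$ near $0$. For $\epsilon=0$ it reads $\omega\tilde y\tilde\varrho=\cos^m\theta\sin\theta$, and its solution is given by
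\[
\omega\tilde y_0^2=\frac2{m+2}(1-\cos^{m+2}\theta).
\]
Hence $(\tilde x,\tilde y)$ converges to this solution in $\mathcal C^1([0,\pi/2])$ as $\epsilon\to0$. Multiplying \eqref{scaled} by $\tilde y\tilde y'$ gives
\[
\cos^{m+1}\theta\sin\theta+\gamma\epsilon\cos^{m+1}\theta\,(\tilde y\sin\theta)'+O(\epsilon^2)=\omega s^m\tilde y\tilde y' .
\]
Let $J=\int_0^{\pi/2}\tilde y_0\cos^m\theta\sin^2\theta\,d\theta$, and integrate by parts over $[0,\pi/2]$. The left side yields $\frac1{m+2}+\gamma(m+1)J\epsilon+o(\epsilon)$. Since $s^m\tilde y^2=x^my^2$ and $s'=-\epsilon\tilde\varrho\sin\theta$, the right side yields
\[
\frac\omega2X^mY^2+\frac{m\epsilon}2\int_0^{\pi/2}\omega s^{m-1}\tilde y^2\tilde\varrho\sin\theta\,d\theta=\frac\omega2X^mY^2+\frac m2J\epsilon+o(\epsilon).
\]
Finally, $\gamma(m+1)=n-k$.
\end{proof}

\begin{Theorem}\label{thm:even}
Let $k$ be even and $k<n<\frac32k-1$. Then Lemma \ref{lem:rev} applies to some curve with $q=1$ and $\Lambda=\binom nk$.
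\end{Theorem}

\begin{proof}
Consider the plane paths $\Gamma_+=(X,Y)$ for $R\ge1$ and $\Gamma_-=(-X,Y)$ for $R<0$. The hypothesis says that $n-k<m/2$. Fix a large $L>c_1$. By Lemmas \ref{lem:arcs} and \ref{lem:thin}, both paths reach the line $x=L$, and on this line every point of $\Gamma_+$ lies below every point of $\Gamma_-$.

Follow $\Gamma_+$ from $(0,1)$ until it first meets this line. This compact arc stays above some height $h>0$. By Lemma \ref{lem:arcs}(b), there is a point of $\Gamma_-$ below height $h$ and to the left of the line. Follow $\Gamma_-$ from this point until it first meets the line, and join the starting point horizontally to the line $x=0$. We now have two paths across the strip $0\le x\le L$ whose vertical order is opposite on its two sides. They must meet, and they do not meet on the horizontal segment.

Hence $\Gamma_+(R_+)=\Gamma_-(R_-)$ for some $R_+>1$ and $R_-<0$. Let $(x_\pm,y_\pm)$ be the corresponding solutions, and define
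\[
(x,y)(\theta)=\begin{cases}(x_+,y_+)(\theta),&0\le\theta\le\pi/2,\\(-x_-,y_-)(\pi-\theta),&\pi/2\le\theta\le\pi.\end{cases}
\]
The reflection preserves \eqref{curve} and the values of $\alpha$, $\beta$ and $\kappa$. So \eqref{eqk} holds on both halves. Moreover, $x>0$, $y(0)=y(\pi)=0$, and $\varrho$ is continuous and vanishes only at $\pi/2$.
\end{proof}

Theorems \ref{thm:odd} and \ref{thm:even}, together with Lemma \ref{lem:rev}, prove Theorem \ref{B}.

\end{document}
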